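\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill\rule{3mm}{3mm}\par\medskip}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On packing Steiner networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r(u,v)$ be connectivity requirements between $t$ terminals of a graph $G$. A {\em Steiner network} is a subgraph with $r(u,v)$ edge-disjoint paths between each pair $u,v$. Lau conjectured that $G$ has $k$ edge-disjoint Steiner networks if its local edge-connectivities satisfy $\lambda(u,v)\ge 2k\,r(u,v)$. We prove that it is enough to have
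$$\lambda(u,v)\ge (3+\eps)k\,r(u,v)+O_\eps(\log^{14}t)$$
whenever $r(u,v)>0$. For Eulerian graphs we replace $3$ by the best possible constant $2$, which proves the conjecture asymptotically for this class. We also prove the conjecture exactly, in all graphs, when every positive requirement is at least $C\log^6t$. The main tool is a decomposition of the terminal set into highly connected parts that nearly preserves all local edge-connectivities.
\end{abstract}

\section{Introduction}

We consider finite loopless multigraphs. For a graph $G$, let $d_G(X)$ be the number of edges with exactly one end in $X$, and let $\lambda_G(u,v)$ be the largest number of edge-disjoint $u$--$v$ paths. A graph is {\em Eulerian} if all its degrees are even. Logarithms have base $2$.

Let $T\subseteq V(G)$ be a set of {\em terminals}. A {\em requirement} $r$ on $T$ assigns a nonnegative integer $r(u,v)$ to each unordered pair of distinct terminals. A {\em Steiner network} for $r$, or an {\em $r$-network}, is a subgraph $N$ with $\lambda_N(u,v)\ge r(u,v)$ for all such pairs. The minimal networks are Steiner trees when $r\equiv1$, and Steiner forests when $r\le 1$.

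By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tutte}, every $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Kriesell \cite{Kriesell} conjectured the same bound for Steiner trees, and Lau proposed it for arbitrary requirements.

\begin{conjecture}\label{conj}{\em (Lau \cite{LauForest,LauThesis})}
If $\lambda_G(u,v)\ge 2k\,r(u,v)$ for all distinct $u,v\in T$, then $G$ contains $k$ edge-disjoint $r$-networks.
\end{conjecture}

Most earlier work concerns the case $r\le1$. For Steiner trees, Lau \cite{LauTree} showed that connectivity $24k$ suffices. West and Wu \cite{WW} lowered this to $6.5k$, and DeVos, McDonald and Pivotto \cite{DMP} to $5k+4$. For Steiner forests, connectivity $32k$ suffices by work of Lau \cite{LauForest} and Zeng \cite{Zeng}. Chekuri and Shepherd \cite{CS} obtained the sharp bound $2k$ for Steiner forests in Eulerian graphs, and asked about such decompositions for more general requirements. For spanning subgraphs of uniform connectivity, see the recent work of Klein, Olver and Yeoh \cite{KOY}.

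For general $r$, one can take unions of $r_{\max}$ Steiner forests, where $r_{\max}$ is the largest requirement. This loses a factor of order $r_{\max}$ on the pairs with small requirement. We know of no earlier result for general graphs that avoids a loss depending on $r$. Coloring the edges at random does not work, since the paths between two terminals may be long and may pass through small cuts around other terminals.

Our main result gives a constant factor for all requirements, up to an additive term that depends on neither $k$ nor $r$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C$ with the following property. Let $r$ be a requirement on $t\ge2$ terminals of a graph $G$. Put $\theta=2$ if $G$ is Eulerian, and $\theta=3$ otherwise. If
$$\lambda_G(u,v)\ge(\theta+\eps)k\,r(u,v)+C\log^{14}t\qquad\text{whenever } r(u,v)>0,$$
then $G$ contains $k$ edge-disjoint $r$-networks. Moreover, the term $C\log^{14}t$ can be omitted if $k\ge C\log^{11}t$.
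\end{theorem}

The constant $2$ cannot be lowered. A cycle on $t$ vertices with every edge of multiplicity $\mu$ is Eulerian and $2\mu$-edge-connected, but has at most $t\mu/(t-1)$ edge-disjoint spanning trees; now fix a large $t$ and let $\mu$ grow. For large requirements, however, almost no factor is needed.

\begin{theorem}\label{thm:split}
For every $\eps>0$ there is a constant $C$ such that, for every graph $G$ with $t\ge2$ terminals and every $k\ge1$, there are edge-disjoint subgraphs $G_1,\dots,G_k$ of $G$ with
$$\lambda_{G_i}(u,v)\ge(1-\eps)\frac{\lambda_G(u,v)}{k}-C\Big(\log^3t+\frac{\log^6t}{k}\Big)$$
for every $i$ and all distinct terminals $u,v$.
\end{theorem}

Taking $\eps=1/4$ gives the following.

\begin{corollary}
There is an absolute constant $C$ such that Conjecture \ref{conj} holds, for all graphs and all $k$, whenever every positive requirement is at least $C\log^6t$.
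\end{corollary}

We do not prove Conjecture \ref{conj} in full; it contains Kriesell's conjecture, which remains open. What separates it from Theorem \ref{thm:main} is the error terms and, for graphs with vertices of odd degree, the factor $3$. We have not tried to optimize the exponents.

Section 2 represents terminal connectivity by systems of trees and studies random subsystems. Section 3 proves the decomposition theorem and deduces Theorem \ref{thm:split}. In Section 4 we construct the networks in each part of the decomposition and prove Theorem \ref{thm:main}.

\section{Properties of tree systems}

From now on $t\ge2$ is fixed, and $\ell=1+\log t$. Thus $\ell\ge2$ and $t\le e^\ell$. A {\em split} of a set $U$ is a nonempty proper subset of $U$. When counting, we identify a split with its complement.

We use two standard facts. By Karger and Stein \cite{KS}, a graph on at most $t$ vertices whose cuts all have size at least $\kappa>0$ has at most $t^{\lceil2\alpha\rceil}\le t^{3\alpha}$ cuts of size at most $\alpha\kappa$, for each $\alpha\ge1$. By the Chernoff bounds, a sum $Z$ of independent random variables in $[0,\rho]$ with mean $\mu$ satisfies
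$$\Pr(Z\le\mu-x)\le e^{-x^2/(2\rho\mu)}\quad(x\ge0),\qquad \Pr(Z\ge(1+\eta)\mu)\le e^{-\eta^2\mu/(3\rho)}\quad(0<\eta\le1).$$

\begin{definition}
Let $U\subseteq V(G)$. A {\em $U$-tree} is a tree $K$ of maximum degree at most three, with at least two leaves, together with a map $V(K)\to V(G)$. The leaves are mapped to distinct vertices of $U$, and the other vertices are mapped outside $U$. Each edge whose ends have different images is assigned an edge of $G$ joining these images. A {\em $U$-system} is a family $\cK$ of $U$-trees in which no edge of $G$ is assigned twice. It is a {\em path system} if all its trees are paths.
\end{definition}

We identify leaves with their images, and write $G[\cK]$ for the spanning subgraph formed by the assigned edges. Let $Y$ be a split of $U$. We say that $Y$ {\em splits} $K$ if $K$ has leaves in both $Y$ and $U\setminus Y$. Let $h_\cK(Y)$ be the number of trees split by $Y$. Let $c_K(Y)$ be the least number of edges of $K$ separating its leaves in $Y$ from its other leaves, and put $c_\cK=\sum_{K\in\cK}c_K$. Finally, put $\lambda_\cK(u,v)=\min\{h_\cK(Y):u\in Y,\ v\notin Y\}$.

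We have $h_\cK\le c_\cK$, with equality for path systems. Pulling a cut of $G$ back to the trees shows that
\begin{equation}\label{eq:pull}
\lambda_{G[\cK]}(u,v)\ge\min\{c_\cK(Y):u\in Y,\ v\notin Y\}.
\end{equation}

Our first lemma restates two known reductions.

\begin{lemma}\label{lem:system}
For every $U\subseteq V(G)$ there is a $U$-system $\cK$ with $\lambda_\cK(u,v)\ge\lambda_G(u,v)$ for all distinct $u,v\in U$. If $G$ is Eulerian, then $\cK$ can be chosen to be a path system.
\end{lemma}

\begin{proof}
Lov\'asz \cite{Lovasz} proved that any vertex of an Eulerian graph can be split off completely while preserving the local edge-connectivities between the other vertices. Doing this at every vertex outside $U$, and discarding loops, proves the Eulerian case.

In general, replace each vertex outside $U$ of degree $n\ge4$ by $n$ paths with $n-1$ vertices each. Attach one of its edges to an end of each path, and add a matching that contains one edge between every two of the paths. Any pairing of the $n$ edges can be routed edge-disjointly through this gadget, so no connectivity in $U$ decreases. All vertices outside $U$ now have degree at most three. Hence edge-disjoint paths between vertices of $U$ are {\em element-disjoint}: they share no edge and no vertex outside $U$.

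The reduction lemma of Chekuri and Korula \cite{CK} states that any edge with both ends outside $U$ can be either deleted or contracted so that, for every pair in $U$, the maximum number of element-disjoint paths is preserved. Apply it until no such edge remains. Each remaining vertex outside $U$ represents a connected subgraph. If it has at least two neighbors in $U$, this subgraph and one edge to each neighbor contain a tree whose leaves are exactly these neighbors. Let $\cK$ consist of these trees and of the edges inside $U$, with each gadget mapped to the vertex it replaced. If $u\in Y$ and $v\notin Y$, then every $u$--$v$ path in the reduced graph uses an element representing a tree split by $Y$. Element-disjoint paths give different trees.
\end{proof}

Embed a $U$-tree in the plane. Its {\em boundary paths} are the paths between cyclically consecutive leaves; a tree with two leaves has two equal boundary paths. Every edge lies on exactly two boundary paths. If $Y$ splits the tree, then it splits at least two boundary paths. In the rest of this section we assume $|U|\le t$.

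\begin{lemma}\label{lem:count}
(i) The boundary paths of a $U$-tree can be $3$-colored so that paths of the same color are edge-disjoint.

(ii) If $h_\cK(Y)\ge\kappa>0$ for all splits $Y$, and $\alpha\ge1$, then at most $e^{3\alpha\ell}$ splits satisfy $c_\cK(Y)\le\alpha\kappa$.
\end{lemma}

\begin{proof}
(i) Suppress the vertices of degree two. The statement is clear for a single edge. Otherwise delete two leaves with a common neighbor and apply induction. The boundary path between these leaves shares edges with only two others, so a color is available for it.

(ii) Let $R$ be the graph on $U$ with one edge joining the ends of each boundary path. Then $2h_\cK(Y)\le d_R(Y)\le2c_\cK(Y)$. Apply the Karger--Stein bound to $R$.
\end{proof}

The next lemma is a version of Karger's sampling theorem \cite{Karger} for tree systems. Random colorings were used to find connected subsystems by Cheriyan and Salavatipour \cite{ChS}. A single tree may cross a cut many times, so we sample twice: the first sample limits the number of splits that the second must handle.

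\begin{lemma}\label{lem:sample}
Let $0<\eta\le1$. Form $\cA\subseteq\cK$ by keeping each tree $K$ independently with probability $q_K$, and put $\mu(Y)=\E h_\cA(Y)$. Suppose that $\mu(Y)\ge1000\eta^{-3}\ell$ for all splits $Y$. Then, with probability at least $1-\eta/10$, we have $c_\cA(Y)\ge(1-\eta)\mu(Y)$ for all splits $Y$.
\end{lemma}

\begin{proof}
Put $\gamma=1000\eta^{-3}\ell$ and $\kappa=\eta\gamma/16$. Take independent samples $\cA_1$ and $\cA_2$ with probabilities $\eta q_K/2$ and $(1-\eta/2)q_K$. We may couple them with $\cA$ so that $\cA_1\cup\cA_2\subseteq\cA$.

Let each tree $K$ arrive at an independent exponential time of rate $q_K$, and join its leaves when it arrives. Let $Z_\tau+1$ be the number of components of $U$ at time $\tau$. A tree meeting $j\ge2$ components has not yet arrived, and its arrival reduces $Z_\tau$ by $j-1\ge j/2$. While $Z_\tau\ge1$, each component splits trees of total rate at least $\gamma$. Hence $\frac{d}{d\tau}\E Z_\tau\le-\frac\gamma2\E Z_\tau$, and $\E Z_{\eta/4}\le te^{-2\kappa}$. Since $1-e^{-x}\le x$, a sample with probabilities $\eta q_K/4$ has a split with $h(Y)=0$ with probability at most $te^{-2\kappa}$.

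Such a sample is obtained by keeping each tree of $\cA_1$ with probability $1/2$. If $h_{\cA_1}(Y)<\kappa$, this loses all trees split by $Y$ with probability at least $2^{-\kappa}$. Therefore $h_{\cA_1}\ge\kappa$ on all splits, except with probability at most $2^\kappa te^{-2\kappa}\le e^{-60/\eta}$.

Fix such an $\cA_1$. Only the splits with $c_{\cA_1}(Y)<\mu(Y)$ need attention. For each integer $j\ge1$, Lemma \ref{lem:count}(ii) shows that at most $e^{96j\ell/\eta}$ of them have $j\gamma\le\mu(Y)<(j+1)\gamma$. For each of these,
$$\Pr\big(h_{\cA_2}(Y)<(1-\eta)\mu(Y)\big)\le e^{-\eta^2\mu(Y)/8}\le e^{-125j\ell/\eta}.$$
The total probability of failure is at most $e^{-60/\eta}+\sum_{j\ge1}e^{-29j\ell/\eta}<\eta/10$.
\end{proof}

We can now replace trees by paths. This is the source of the factor $3/2$ between the two values of $\theta$.

\begin{lemma}\label{lem:paths}
Let $0<\eta\le1/4$, and let $\cK$ be a $U$-system with $h_\cK\ge\kappa\ge1000\eta^{-4}\ell$ on all splits. Then $G[\cK]$ contains a path system $\cP$ on $U$ such that $h_\cP\ge\eta\kappa/40$ on all splits, and $\lambda_\cP\ge(\frac23-2\eta)\lambda_\cK$ on all pairs.
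\end{lemma}

\begin{proof}
Put each tree in $\cK_1$ with probability $\eta$, and otherwise in $\cK_2$. By Lemma \ref{lem:sample} and (\ref{eq:pull}), some outcome satisfies $\lambda_{G[\cK_1]}\ge\eta\kappa/2$ and $\lambda_{G[\cK_2]}\ge(1-2\eta)\lambda_\cK$ on all pairs in $U$.

West and Wu \cite{WW} proved that if $U$ is $10m$-edge-connected in a graph, then there are $m$ edge-disjoint $U$-connectors. A $U$-connector is a family of edge-disjoint paths, meeting $U$ exactly in their ends, whose pairs of ends form a connected graph on $U$. Thus $G[\cK_1]$ contains a path system $\cP_1$ with $h_{\cP_1}\ge\lfloor\eta\kappa/20\rfloor\ge\eta\kappa/40$.

Put $f(Y)=\max\{\lambda_\cK(u,v):u\in Y,\ v\in U\setminus Y\}$, so that $f(Y)\ge\kappa$. By Lemma \ref{lem:system}, $G[\cK_2]$ contains a $U$-system $\cK'$ with $h_{\cK'}\ge(1-2\eta)f$. Color the boundary paths of each tree of $\cK'$ as in Lemma \ref{lem:count}(i). For each tree independently, choose one of the three colors uniformly, and put the paths of that color into $\cP_2$.

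Fix $Y$, and mark two split boundary paths in each tree split by $Y$. The number of marked paths in $\cP_2$ is a sum of independent variables in $[0,2]$. Its mean is at least $\frac23(1-2\eta)f(Y)\ge f(Y)/3$. Hence
$$\Pr\big(h_{\cP_2}(Y)<(\tfrac23-2\eta)f(Y)\big)\le e^{-\eta^2f(Y)/12}.$$
We need this only when $h_{\cP_1}(Y)<f(Y)$. By Lemma \ref{lem:count}(ii), at most $e^{240j\ell/\eta}$ such splits have $j\kappa\le f(Y)<(j+1)\kappa$. Each fails with probability at most $e^{-300j\ell/\eta}$. The sum over $j\ge1$ is less than one, so some outcome gives the required system $\cP=\cP_1\cup\cP_2$.
\end{proof}

\section{Highly connected parts and large requirements}

The sampling lemmas require all terminals to be well connected to each other. The following theorem removes this restriction.

\begin{theorem}\label{thm:dec}
Let $0<\eta\le1$ and $\kappa\ge32000\eta^{-3}\ell^4$, and put $\Lambda=10\kappa\ell^2/\eta$. Let $T\subseteq V(G)$ with $|T|\le t$. Then there are a partition $U_1,\dots,U_m$ of $T$ and $U_i$-systems $\cK_i$, using pairwise disjoint sets of edges, such that the following hold.

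(i) $h_{\cK_i}(Y)\ge\kappa$ for every split $Y$ of $U_i$.

(ii) $\lambda_{\cK_i}(u,v)\ge(1-\eta)\lambda_G(u,v)-\Lambda$ for all distinct $u,v\in U_i$.

(iii) $\lambda_G(u,v)\le\Lambda$ whenever $u$ and $v$ lie in different parts.

\noindent If $G$ is Eulerian, then all the $\cK_i$ can be chosen to be path systems.
\end{theorem}

We will find a well-connected set with a small boundary and contract it. Sets of this kind are also used in packing Steiner forests \cite{LauForest,CK}. For networks, the contraction must be paid for by joining all the boundary edges to one vertex by edge-disjoint paths. Badly chosen paths could destroy much of the connectivity inside the set. The next lemma shows that fractional paths can always be chosen at small cost.

Consider a hypergraph on $V$ with nonnegative hyperedge weights $w$. For $X\subseteq V$, let $\chi_X$ be the indicator vector of the hyperedges split by $X$, that is, those meeting both $X$ and $V\setminus X$. Put $\lambda_w(u,v)=\min\{w\cdot\chi_X:u\in X,\ v\notin X\}$. Coordinatewise,
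\begin{equation}\label{eq:sub}
\chi_X+\chi_Y\ge\chi_{X\cap Y}+\chi_{X\cup Y},\qquad \chi_X+\chi_Y\ge\chi_{X\setminus Y}+\chi_{Y\setminus X}.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $z,s\in V$ be distinct, and let $D=\lambda_w(z,s)$. There is a vector $y$ with $0\le y\le w$ such that $\lambda_y(z,s)\ge D$ and $\lambda_{w-y}(u,v)\ge\lambda_w(u,v)-2D$ for all distinct $u,v\in V$.
\end{lemma}

\begin{proof}
For $0\le\tau\le D$, put $r_\tau(z,s)=D-\tau$, and put $r_\tau(u,v)=\max\{0,\lambda_w(u,v)-2\tau\}$ for all other pairs. By compactness, there is a largest $\tau$ for which some $0\le y\le w$ satisfies $\lambda_y(z,s)\ge\tau$ and $\lambda_{w-y}\ge r_\tau$. The lemma follows if $\tau=D$, so suppose that $\tau<D$.

Write $w'=w-y$, and call a hyperedge {\em live} if its $w'$-weight is positive. A {\em route} is a set of live hyperedges connecting $z$ to $s$; we identify it with its indicator vector. Routes exist because $\lambda_{w'}(z,s)>0$.

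For nonempty $X\subseteq V\setminus\{z\}$, put $f_\tau(X)=\max\{r_\tau(u,v):u\in X,\ v\notin X\}$. Call $X$ {\em tight} if $w'\cdot\chi_X=f_\tau(X)$. There is a number $b(X)\in\{0,1,2\}$ with $f_{\tau+\xi}(X)=f_\tau(X)-\xi b(X)$ for all small $\xi>0$. If $b(X)=0$, then $f_\tau(X)=0$. If $b(X)=1$, then $s\in X$ and $f_\tau(X)=r_\tau(z,s)$.

\medskip
{\em Step 1. For every laminar family of tight sets, some route $P$ satisfies $P\cdot\chi_X\le b(X)$ for all its members $X$.}

A tight set with $b(X)=0$ splits no live hyperedge. For any other member $X$, choose $a\in X$ and $a'\notin X$ with $f_\tau(X)=r_\tau(a,a')$, taking $a=s$ if $b(X)=1$. Let $W$ be the component of $a$ formed by the live hyperedges contained in $X$. Every live hyperedge split by $W$ is split by $X$, while $w'\cdot\chi_W\ge r_\tau(a,a')=w'\cdot\chi_X$. Hence every live hyperedge split by $X$ meets $W$.

Start with any route, and process the members in order of decreasing size. To process $X$, first reduce the route to a sequence $e_1,\dots,e_n$ with $z\in e_1$ and $s\in e_n$, in which consecutive hyperedges meet. If $X$ splits none of them, we are done with $X$. Otherwise let $e_i$ and $e_j$ be the first and last that it splits. Keep $e_1,\dots,e_i$, keep also $e_j,\dots,e_n$ if $b(X)=2$, and add all live hyperedges contained in $X$. Both $e_i$ and $e_j$ meet $W$, and $s\in W$ if $b(X)=1$. So the result is a route, and $X$ splits at most $b(X)$ of its hyperedges. An earlier member contains $X$ or is disjoint from $X$, so it splits no added hyperedge. This proves Step 1.

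\medskip
{\em Step 2. Some convex combination $\Delta$ of routes satisfies $\Delta\cdot\chi_X\le b(X)$ for all tight sets $X$.}

Otherwise the minimax theorem gives $\rho>0$ and a probability vector $\alpha$ on the tight sets such that
\begin{equation}\label{eq:dual}
\sum_X\alpha_X\big(P\cdot\chi_X-b(X)\big)\ge\rho\qquad\text{for every route }P.
\end{equation}
With $\rho$ fixed, choose such an $\alpha$ minimizing $\sum_X\alpha_X|X|\,|V\setminus X|$. By Step 1 its support is not laminar. So it contains sets $X,Y$ with $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ all nonempty.

A set function defined by pairwise requirements is skew-supermodular (see \cite{Frank}). That is, for each small $\xi>0$, one of the pairs $(A,B)=(X\cap Y,X\cup Y)$ and $(A,B)=(X\setminus Y,Y\setminus X)$ satisfies
$$f_{\tau+\xi}(X)+f_{\tau+\xi}(Y)\le f_{\tau+\xi}(A)+f_{\tau+\xi}(B).$$
Fix a pair that works for arbitrarily small $\xi>0$. It then works for $\xi=0$ too, and (\ref{eq:sub}) gives
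$$f_\tau(X)+f_\tau(Y)=w'\cdot(\chi_X+\chi_Y)\ge w'\cdot(\chi_A+\chi_B)\ge f_\tau(A)+f_\tau(B)\ge f_\tau(X)+f_\tau(Y).$$
Equality holds throughout. Thus $A$ and $B$ are tight, and $\chi_X+\chi_Y=\chi_A+\chi_B$ on live hyperedges. The inequality for $\xi>0$ now gives $b(A)+b(B)\le b(X)+b(Y)$. Moving a small weight from each of $X,Y$ to each of $A,B$ therefore preserves (\ref{eq:dual}). Since $z\notin X\cup Y$, it strictly decreases the minimized sum. This contradiction proves Step 2.

\medskip
For small $\xi>0$ we have $y+\xi\Delta\le w$ and $\lambda_{y+\xi\Delta}(z,s)\ge\tau+\xi$. Also $(w'-\xi\Delta)\cdot\chi_X\ge f_{\tau+\xi}(X)$, by Step 2 for tight sets and by continuity for the others. This contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
We use induction on $|T|$, keeping $t,\eta,\kappa$ fixed. The case $|T|\le1$ is trivial. Put $\delta=\eta/\ell$, and choose an even integer $g$ with $4\kappa/\delta\le g\le5\kappa/\delta$. Among all sets $X\subseteq V(G)$ meeting $T$, including $V(G)$, choose one minimizing the potential
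$$d_G(X)+g\log|X\cap T|.$$
Put $U=X\cap T$ and $D=d_G(X)$. Comparison with $V(G)$ gives
\begin{equation}\label{eq:D}
D\le g(\ell-1),\qquad g+2D\le2g\ell\le\Lambda.
\end{equation}

\begin{claim}\label{cl:one}
There is a terminal $s_0\in U$ such that every $S\subseteq X$ meeting $U$ satisfies $d_G(S)\ge D$, and satisfies $d_G(S)\ge D+g$ if $s_0\notin S$.
\end{claim}

The choice of $X$ gives $d_G(S)\ge D+g\log(|U|/|S\cap U|)$. Call such a set $S$ {\em small} if $d_G(S)<D+g$. Then $X$ is small, and every small set contains more than half of $U$. Suppose that $S,S'$ are small and that both $S\setminus S'$ and $S'\setminus S$ meet $U$. Each difference contains less than half of $U$, so it is not small. This contradicts $d_G(S\setminus S')+d_G(S'\setminus S)\le d_G(S)+d_G(S')$. Hence the sets $S\cap U$ with $S$ small form a chain. Any $s_0$ in its least member proves the claim.

\medskip
Form $G^+$ by identifying all vertices outside $X$ to a vertex $z$, deleting loops, and adding $g$ parallel edges $zs_0$. If $X=V(G)$, then $z$ is a new vertex. By Claim \ref{cl:one}, the set $U\cup\{z\}$ is $(D+g)$-edge-connected in $G^+$. The vertex $z$ has degree $D+g$, and $G^+$ is Eulerian if $G$ is.

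Apply Lemma \ref{lem:system} to $G^+$ and $U\cup\{z\}$. Exactly $D+g$ trees have $z$ as a leaf, one for each edge at $z$. Each added edge is a tree by itself. Discard these $g$ trees, and call the remaining system $\cK$. Its $D$ trees with leaf $z$ are {\em outer}. The others are {\em inner}, and they lie in $G[X]$. For $Y\subseteq U$, let $h_0(Y)$ be the number of inner trees split by $Y$. Let $p(Y)$ be the number of outer trees with all leaves in $Y\cup\{z\}$.

\begin{claim}\label{cl:two}
There is a terminal $s\in U$ such that $h_0(Y)\ge p(Y)+g$ for every nonempty $Y\subseteq U\setminus\{s\}$.
\end{claim}

Every nonempty $Z\subseteq U$ with $h_\cK(Z)<D+g$ contains $s_0$. By the second inequality in (\ref{eq:sub}), these sets form a chain. So some $s\in U$ lies in no member of the chain other than $U$. For nonempty $Y\subseteq U\setminus\{s\}$ we get
$$D+g\le h_\cK(U\setminus Y)=h_0(Y)+D-p(Y),$$
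which proves the claim.

\begin{claim}\label{cl:three}
The inner trees can be partitioned into $\cA$ and $\cB$ so that every nonempty $Y\subseteq U\setminus\{s\}$ satisfies $c_\cA(Y)\ge p(Y)$, $c_\cB(Y)\ge\kappa$, and
$$c_\cB(Y)\ge(1-\eta)\lambda_G(u,v)-\Lambda\qquad(u\in Y,\ v\in U\setminus Y).$$
\end{claim}

Regard the leaf sets of $\cK$ as hyperedges on $U\cup\{z\}$. Let $w$ be $1$ on outer trees and $1-\delta$ on inner trees. Since $p(Y)\le D\le g(\ell-1)$ and $\delta\le1/\ell$, Claim \ref{cl:two} gives $(1-\delta)h_0(Y)\ge p(Y)$. Hence $\lambda_w(z,s)=D$. Also $\lambda_w(u,v)\ge(1-\delta)(\lambda_G(u,v)-g)$ for distinct $u,v\in U$.

Take $y$ from Lemma \ref{lem:flow}. The cut at $z$ shows that $y=1$ on outer trees. For $Y,u,v$ as in the claim, the cuts $U\setminus Y$ and $Y$ then give
$$\sum_K y_K\ge p(Y),\qquad \sum_K(1-\delta-y_K)\ge(1-\delta)\lambda_G(u,v)-g-2D,$$
where both sums run over the inner trees split by $Y$.

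Put each inner tree $K$ independently into $\cA$ with probability $y_K+\delta/2$, and otherwise into $\cB$. Both $\E h_\cA(Y)$ and $\E h_\cB(Y)$ are at least
$$\delta h_0(Y)/2\ge\delta g/2\ge2\kappa\ge1000(\delta/4)^{-3}\ell.$$
Every split of $U$ has a side avoiding $s$, so Lemma \ref{lem:sample} applies to both samples with parameter $\delta/4$. Choose an outcome in which both conclusions hold. Then $c_\cB(Y)\ge\kappa$, and
\begin{align*}
c_\cA(Y)&\ge(1-\delta/4)(1+\delta/2)p(Y)\ge p(Y),\\
c_\cB(Y)&\ge(1-2\delta)\lambda_G(u,v)-g-2D.
\end{align*}
Since $2\delta\le\eta$, the claim follows from (\ref{eq:D}).

\medskip
We now finish the proof. Put $U_1=U$. If $G$ is Eulerian, then $\cB$ is a path system, and we take $\cK_1=\cB$. Otherwise obtain $\cK_1$ by applying Lemma \ref{lem:system} to $G[\cB]$. In both cases (i) and (ii) hold for $U_1$, by Claim \ref{cl:three} and (\ref{eq:pull}).

Consider the system formed by $\cA$ and the outer trees. For $Y\subseteq U\setminus\{s\}$, its function $c$ takes a value at least $c_\cA(Y)+D-p(Y)\ge D$ on $U\setminus Y$. By (\ref{eq:pull}), its edges contain $D$ edge-disjoint $z$--$s$ paths. Thus every edge $e$ of $G$ entering $X$ extends inside $X$ to a path $P_e$ ending at $s$. These paths are edge-disjoint and avoid $G[\cB]$.

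Contract $X$ to a vertex $x$, and apply induction to $G/X$ with terminal set $T\setminus U$. Contraction preserves the Eulerian property and decreases no connectivity between these terminals. In the resulting systems, map to $s$ every vertex that was mapped to $x$, and replace each edge $e$ at $x$ by $P_e$. This gives systems $\cK_2,\dots,\cK_m$ in $G$ with the same leaf sets. They are edge-disjoint from each other and from $\cK_1$, and paths remain paths. Finally, $\lambda_G(u,v)\le D\le\Lambda$ for $u\in U$ and $v\in T\setminus U$, which completes (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We may assume $\eps\le1$. Put $\eta=\eps/3$, and apply Theorem \ref{thm:dec} with $\kappa=32000\eta^{-3}(k\ell+\ell^4)$. Then $\Lambda=O_\eps(k\ell^3+\ell^6)$.

Fix a part $U_i$. Color the trees of $\cK_i$ independently and uniformly with $k'=k+\lfloor\eta k\rfloor$ colors. Lemma \ref{lem:sample} applies to each color class. The expected number of classes violating its conclusion is at most $\eta k'/10\le\eta k$. So in some outcome at least $k$ classes satisfy it. By (\ref{eq:pull}), each of these gives a pair $u,v\in U_i$ connectivity at least
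$$\frac{1-\eta}{(1+\eta)k}\,\lambda_{\cK_i}(u,v)\ge\frac{(1-3\eta)\lambda_G(u,v)-\Lambda}{k}.$$
Let $G_j$ be the union, over all parts, of the $j$th such class. For terminals in different parts, the right-hand side is at most zero by (iii). This proves the theorem.
\end{proof}

\section{Construction of edge-disjoint networks}

After Theorem \ref{thm:dec} and Lemma \ref{lem:paths}, it remains to pack networks in a highly connected graph all of whose vertices are terminals. We remove them in small batches, each of which takes almost the right fraction of every cut. The individual networks come from the following theorem.

\begin{theorem}\label{thm:jain}{\em (Jain \cite{Jain})}
Let $x\in[0,1]^{E(H)}$ satisfy $\lambda_x(u,v)\ge r(u,v)$ for all pairs. For all nonnegative edge costs, $H$ has an $r$-network whose cost is at most twice the cost of $x$.
\end{theorem}

By the minimax theorem, there is then a random $r$-network containing each edge $e$ with probability at most $2x_e$ (see Carr and Vempala \cite{CV}). Its edges may be arbitrarily correlated, so a union bound over the cuts is not available. We use Laplacians instead. Write $L_F$ for the Laplacian of a graph $F$, and $A\preceq B$ if $B-A$ is positive semidefinite. Recall that $\mathbf 1_Y^{\mathsf T}L_F\mathbf 1_Y=d_F(Y)$.

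\begin{theorem}\label{thm:tropp}{\em (Tropp \cite{Tropp})}
Let $M$ be the Laplacian of a connected weighted graph on at most $t$ vertices. Let $A_1,\dots,A_n$ be independent random Laplacians with $A_i\preceq\rho M$ and $\sum_i\E A_i\preceq\mu M$. For $0<\eta\le1$, the inequality
$$\sum_iA_i\preceq\sum_i\E A_i+\eta\mu M$$
fails with probability at most $te^{-\eta^2\mu/(3\rho)}$.
\end{theorem}

To obtain this form from the usual matrix Chernoff bound, split $\mu M-\sum_i\E A_i$ into small deterministic summands, add them to the sum, and conjugate by $M^{-1/2}$ on $\mathbf 1^\perp$.

The matrix $M$ that we use is a simple shortcut matrix, an idea of Anari and Oveis Gharan \cite{AOG} that also underlies the strong thin tree theorem \cite{Thin}.

\begin{lemma}\label{lem:short}
Let $H$ have at most $t$ vertices, and suppose that all its cuts have size at least $\kappa\ge2$. There is a weighted Laplacian $M\succeq L_H$ such that $\mathbf 1_Y^{\mathsf T}M\mathbf 1_Y\le3d_H(Y)$ for all $Y$, and $L_e\preceq(8\ell^2/\kappa)M$ for every edge $e$.
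\end{lemma}

\begin{proof}
By \cite{NW,Tutte}, $H$ has edge-disjoint spanning trees $F_1,\dots,F_m$ with $m\ge\kappa/4$. For each $i$, number the vertices $0,1,\dots$ in depth-first order of $F_i$. Let $R_i$ be the union, over integers $j\ge0$, of the paths $0,2^j,2\cdot2^j,3\cdot2^j,\dots$ on these vertices. At most $\ell$ of the paths have an edge, and each is a shortcut of the closed walk around $F_i$. Hence $d_{R_i}(Y)\le2\ell\,d_{F_i}(Y)$.

Clearing the lowest nonzero binary digit repeatedly leads from any vertex to $0$ along at most $\ell$ edges of $R_i$. So $R_i$ has diameter at most $2\ell$, and the Cauchy--Schwarz inequality gives $L_e\preceq2\ell L_{R_i}$. Now take $M=L_H+\ell^{-1}\sum_iL_{R_i}$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $0<\eta\le1/5$, $\beta\ge1$ and $a>0$. Let $H$ have between $2$ and $t$ vertices, and let $r$ be a requirement on $V(H)$. Suppose that
\begin{equation}\label{eq:inv}
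\lambda_H(u,v)\ge a\cdot\max\{r(u,v),1/\beta\}\qquad\text{for all distinct }u,v.
\end{equation}
Then $H$ has at least $(a-a_0)/(2+20\eta)$ edge-disjoint $r$-networks, where $a_0=21600\eta^{-6}\beta^2\ell^7$.
\end{lemma}

\begin{proof}
Put $B=60\eta^{-2}\ell^3$ and $n=\lceil2\eta^{-2}B\beta\ell\rceil$, so that $2nB\beta\le a_0$. We show that if $a\ge a_0$, then there are edge-disjoint $r$-networks $N_1,\dots,N_n$ with
\begin{equation}\label{eq:batch}
\sum_{i=1}^nd_{N_i}(Y)\le\frac{(2+20\eta)n}{a}\,d_H(Y)\qquad\text{for all }Y.
\end{equation}
After their removal, (\ref{eq:inv}) holds with $a-(2+20\eta)n>0$ in place of $a$. Repeating until $a<a_0$ then proves the lemma.

Put $\kappa=a/\beta$ and $q=B/\kappa$, and take $M$ from Lemma \ref{lem:short}. Since $2nq\le1$, we can place each edge independently in at most one of $2n$ classes, choosing each class with probability $q$. Call a class $F$ {\em good} if $L_F\preceq2qM$ and
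$$(1-\eta)q\,d_H(Y)\le d_F(Y)\le(1+\eta)q\,d_H(Y)\qquad\text{for all }Y.$$
Apply Theorem \ref{thm:tropp} with $\rho=8\ell^2/\kappa$, $\mu=q$ and relative error $1$. The first condition fails with probability at most $te^{-B/(24\ell^2)}<1/4$. By the Karger--Stein and Chernoff bounds, the second fails with probability at most $\sum_{j\ge1}2t^{6j}e^{-\eta^2jB/3}<1/4$. Hence some outcome has $n$ good classes $H_1,\dots,H_n$. Fix these classes.

The constant vector $x=1/((1-\eta)qa)\le1$ satisfies the hypothesis of Theorem \ref{thm:jain} in each $H_i$. Choose independent random $r$-networks $N_i\subseteq H_i$, each containing any given edge with probability at most $2x$. Then
$$L_{N_i}\preceq2qM,\qquad \E L_{N_i}\preceq4xqM\preceq\frac5aM,$$
and
$$\E d_{N_i}(Y)\le\frac{2(1+\eta)}{(1-\eta)a}\,d_H(Y)\le\frac{2+5\eta}{a}\,d_H(Y).$$
Apply Theorem \ref{thm:tropp} with $\rho=2q$ and $\mu=5n/a$. As $qa=B\beta$, the probability of failure is at most $te^{-5\eta^2n/(6B\beta)}\le te^{-5\ell/3}<1$. In a successful outcome, evaluating both sides at $\mathbf 1_Y$ gives
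$$\sum_id_{N_i}(Y)\le\frac{(2+5\eta)n}{a}\,d_H(Y)+\frac{5\eta n}{a}\cdot3d_H(Y).$$
This is (\ref{eq:batch}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\eps\le1$. Put $\eta=\eps/100$, and let $C_0$ be sufficiently large in terms of $\eps$.

First suppose that $k\ge C_0\ell^{11}$. Here we assume only that $\lambda_G\ge(\theta+\eps)kr$. Apply Theorem \ref{thm:dec} with $\kappa=\eta^2k/(10\ell^2)$, so that $\Lambda=\eta k$. By the choice of $C_0$, this $\kappa$ is large enough for both that theorem and Lemma \ref{lem:paths}. If $r(u,v)>0$, then $\lambda_G(u,v)\ge k>\Lambda$. So $u$ and $v$ lie in a common part $U_i$, and
$$\lambda_{\cK_i}(u,v)\ge(1-2\eta)\lambda_G(u,v).$$

Fix a part with at least two terminals. If $G$ is Eulerian, put $\cP=\cK_i$. Otherwise obtain $\cP$ from Lemma \ref{lem:paths}. Let $H$ be the graph on $U_i$ with one edge joining the ends of each path of $\cP$, so that $d_H=h_\cP$. Since $\eta\le1/100$, both
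$$(1-2\eta)(2+100\eta)\qquad\text{and}\qquad(\tfrac23-2\eta)(1-2\eta)(3+100\eta)$$
are at least $2+50\eta$. Also every cut of $H$ has size at least $\eta\kappa/40=\eta^3k/(400\ell^2)$. Therefore (\ref{eq:inv}) holds for the restriction of $r$ to $U_i$, with
$$a=(2+50\eta)k,\qquad\beta=1000\eta^{-3}\ell^2.$$
Here $a_0=O(\eta^{-12}\ell^{11})$, which is at most $30\eta k$ by the choice of $C_0$. So Lemma \ref{lem:pack} gives $k$ edge-disjoint networks in $H$. Replacing edges by their paths gives $k$ edge-disjoint networks for $U_i$ in $G[\cK_i]$. For each $j\le k$, the union over all parts of the $j$th network is an $r$-network, and these $k$ unions are edge-disjoint.

Now suppose that $k<C_0\ell^{11}$. By Theorem \ref{thm:split} with $\eps=1/2$, there is an absolute constant $C_1$ such that $k$ edge-disjoint $r$-networks exist provided
$$\lambda_G(u,v)\ge2k\,r(u,v)+C_1(k\ell^3+\ell^6)\qquad\text{whenever }r(u,v)>0.$$
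The last term is $O_\eps(\ell^{14})$, and $\ell\le2\log t$. So the hypothesis of the theorem implies this inequality when $C$ is large enough.
\end{proof}

\end{document}
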